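\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Ftop}{F^{\sQ\text{-}\mathrm{top}}}

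\begin{document}
\title[Refined topological recursion in arbitrary genus]{Deformation and quantisation of the refined topological recursion in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Osuga's conjectures on the existence of the hyperelliptic refined topological recursion and on its variational formula in arbitrary genus. We extend the variational formula to curves that violate the refined deformation condition, and determine when that condition agrees with the quantisation condition. We then construct a fully refined quantum curve, and show that the free energy of the Heun curve computes the four-point Virasoro block.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

This paper has two goals. The first is to establish the refined topological recursion, and its behaviour under deformation, on hyperelliptic curves of any genus. The second is to apply these results to quantum curves and conformal blocks.

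\subsection{Motivations and backgrounds}

Chekhov and Eynard \cite{CE06} proposed a $\beta$-deformation of topological recursion \cite{EO07}. It was given a geometric form by Kidwai and Osuga \cite{KO22} and by Osuga \cite{O23a}. The input is a double cover $\Sigma$ of $\bP^1$ defined by $y^2=Q_0(x)$, a refinement parameter $\sQ$, and further parameters $\mu_p,\kappa_i$. The output consists of multidifferentials $\omega_{g,n}$ and free energies $F_g$, with $g\in\frac12\mathbb Z_{\geq0}$. Their coefficients of $\sQ^{2g}$ obey a closed recursion, the $\sQ$-top recursion.

For $\Sigma=\bP^1$ the $\omega_{g,n}$ are known to be symmetric. In higher genus, \cite{O23a} treats the first step of the recursion and the $\sQ$-top one-point differentials, and leaves the rest as a conjecture. Later applications, such as \cite{KO23,CDO24,FO26}, use curves of genus zero.

Our starting point is \cite{O23b}. There a variational formula is proved for $\Sigma=\bP^1$, under a \emph{refined deformation condition}, and is conjectured for all $\Sigma$. For the degenerate Painlev\'e I curve, the deformation condition is shown to agree with a \emph{quantisation condition}, and the $\sQ$-top quantum curve is expressed through $\partial_t\Ftop_g$. Several questions remain open in \cite{O23b}: whether the two conditions agree for other curves, whether a fully refined quantum curve exists beyond the genus-zero examples of \cite{KO22}, and whether $\Ftop_g$ is the Nekrasov--Shatashvili superpotential. The last question is raised again in \cite{INS26}.

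\subsection{Summary of main results}

We assume throughout that
\begin{equation}\label{A}
\text{every zero of $Q_0(x)dx^2$ of odd order is simple.}\tag{A}
\end{equation}
This is necessary: without it even the unrefined $\omega_{0,3}$ is not symmetric. Our results are as follows.
\begin{enumerate}
\item In every genus, the recursion defines symmetric multidifferentials with the conjectured poles, and the dilaton equation holds (Theorem \ref{thm:RTR}). This is \cite[Conjecture 2.4]{O23b}.
\item A variational formula holds in every genus and for all $\mu_p$, with one explicit correction term (Theorem \ref{thm:var}). The correction vanishes exactly under the refined deformation condition, which proves \cite[Conjecture 3.6]{O23b}.
\item On complete families, the deformation and quantisation conditions agree, apart from one explicit sequence of counterexamples (Theorem \ref{thm:coin}).
\item The free energy of the genus-one Heun curve gives the four-point Virasoro block, to all orders in both $\epsilon_1$ and $\epsilon_2$ (Theorem \ref{thm:block}).
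\end{enumerate}
We also extend the main theorem of \cite{O23b} from one curve at $\epsilon_2=0$ to all nodal curves and all $\epsilon_1,\epsilon_2$. Put $\hbar^2=-\epsilon_1\epsilon_2$ and $\hbar\sQ=\epsilon_1+\epsilon_2$.

\begin{thm}[Theorem \ref{thm:QC}]
Suppose that $Q_0dx^2$ has at most double zeroes, with $\mu_p=1$ at the double ones. Then the wave function of the refined topological recursion satisfies
\[
\Big(\epsilon_1^2\frac{\partial^2}{\partial x^2}+\epsilon_1\epsilon_2\,\cD(x)-Q_0(x)-\hbar\,T_{\frac12}(x)-\hbar^2T_1(x)-\sum_{g>1}\hbar^{2g}\,\cD(x)F_g\Big)\psi=0 .
\]
Here $\cD(x)$ is an explicit vector field on the space of curves, and $T_{\frac12},T_1$ are rational functions with poles only at the poles of $Q_0dx^2$.
\end{thm}

All identities are between formal series in $\hbar$. In (4) we do not identify the part of the free energy that is independent of the cross-ratio, and we do not treat irregular blocks.

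The main tool is the operator product expansion of the stress tensor \cite{BPZ84}, used as an identity between multidifferentials. That commutation relations force symmetry is the idea behind Airy structures \cite{KS17}. We use it globally on $\Sigma$, since the refined recursion does not localise at the ramification points. The solution formula \eqref{solve} and the uniqueness principle behind it go back to \cite{O23a}. For $\sQ=0$, the operator $\cD(x)$ and the quantum curve are due to Eynard and Garcia-Failde \cite{EGF19}; see also \cite{Iwa19}. For $\beta$-ensembles, quantum curves were derived from singular vectors in \cite{MS15}.

A link between topological recursion and conformal blocks was proposed in \cite{KPW10}, and low orders are computed in \cite{Taj26,LB26}. The existence of the classical limit of the block is treated in \cite{BDK20}. Our comparison through formal loop equations is similar in spirit to \cite{CDO24}.

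\section{Definitions}\label{sec:Def}

Let $Q_0$ be a rational function which is not a square, and let $\Sigma$ be the compact Riemann surface of $y^2=Q_0(x)$. We write $\sigma$ for the involution, $\cR$ for its fixed points, and $\cR^*\subset\cR$ for those where $ydx$ is regular. Let $S\subset\bP^1$ be the set of poles of $Q_0dx^2$. We abbreviate $x_p=x(p)$ and $\partial_p=\partial/\partial x_p$.

\begin{defin}[\cite{KO22,O23a}]
A \emph{refined spectral curve} consists of $(\Sigma,x,y)$ and the following choices:
\begin{itemize}
\item a canonical basis $\cA_i,\cB_i$ of $H_1(\Sigma,\mathbb Z)$, with numbers $\kappa_i\in\bC$;
\item a set $\cP_+=\cP_+^0\sqcup\cP_+^\infty$ containing one point from each $\sigma$-orbit of unramified zeroes, respectively poles, of $ydx$, with numbers $\mu_p\in\bC$ for $p\in\cP_+$.
\end{itemize}
\end{defin}

Fix representatives $\sA_i$ of $\cA_i$. Let $u_i$ be the normalised holomorphic differentials and $B$ the normalised fundamental bidifferential. Let $\eta^p$ be the differential with simple poles of residues $1,-1$ at $p,\sigma p$ and zero $\sA_i$-periods. With $D(p,q)=dx_pdx_q/(x_p-x_q)^2$, set
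\begin{gather*}
\omega_{0,1}=ydx,\qquad \omega_{0,2}(p,q)=-B(p,\sigma q)=B(p,q)-D(p,q),\\
\omega_{\frac12,1}=-\frac{\sQ}{2}\frac{dy}{y}+\theta,\qquad 
\theta=\frac{\sQ}{2}\Big(\sum_{p\in\cP_+}\mu_p\eta^p+\sum_i\kappa_i\oint_{\cB_i}B\Big).
\end{gather*}
If $m_p$ is the order of $\omega_{0,1}$ at $p\in\cP_+$ and $x_p\neq\infty$, then $\omega_{\frac12,1}$ has residue
\[
\rho_p=\tfrac{\sQ}{2}(\mu_p-m_p)
\]
at $p$. In Section \ref{sec:QC} we add to $\cP_+^0$ a point $p$ with $m_p=0$, and add a multiple of $\eta^p$ to $\theta$. All statements and proofs for Sections \ref{sec:Def} and \ref{sec:Var} allow this.

\begin{defin}[\cite{KO22,O23a}]
Let $J=\{p_1,\dots,p_n\}$ and $J_0=\{p_0\}\cup J$. The \emph{stable} multidifferentials, with $2g-2+n\geq0$, are
\begin{equation}\label{RTR}
\omega_{g,n+1}(J_0)=\Big(\sum_{a\in J_0\cup\cP_+}-\sum_{a\in\cR\cup\sigma(J_0\cup\cP_+)}\Big)\Res_{p=a}\frac{\eta^p(p_0)}{4\omega_{0,1}(p)}\Rec_{g,n+1}(p,J),
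\end{equation}
where
\begin{align*}
\Rec_{g,n+1}(p,J)={}&\sum^{*}_{\substack{g_1+g_2=g\\ I\sqcup I'=J}}\omega_{g_1,|I|+1}(p,I)\,\omega_{g_2,|I'|+1}(p,I')+\sum_jD(p,p_j)\,\omega_{g,n}(p,J\setminus p_j)\\
&+\omega_{g-1,n+2}(p,p,J)+\sQ\,dx_p\,d_p\frac{\omega_{g-\frac12,n+1}(p,J)}{dx_p},
\end{align*}
and $*$ omits the terms containing $\omega_{0,1}$. With $\phi$ a local primitive of $\omega_{0,1}$, put
\[
F_g=\frac1{2-2g}\sum_{a\in\cR^*\cup\sigma\cP_+^0}\Res_a\phi\,\omega_{g,1}\qquad(g>1).
\]
\end{defin}

The differential $\omega_{\frac12,1}$ and the last term of $\Rec$ occur only in the combination $2\theta\omega+\sQ\,\omega_{0,1}d(\omega/\omega_{0,1})$ or, in $\Rec_{1,1}$, in
\[
\theta^2+\sQ\,\omega_{0,1}d(\theta/\omega_{0,1})-\tfrac{\sQ^2}2\{\phi,x\}dx^2,
\]
where $\{\phi,x\}$ is the Schwarzian derivative. Hence the recursion is invariant under M\"obius changes of $x$. Unless a coordinate is specified, we take $\infty\notin x(\cR\cup\cP_+)$.

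Put $\hat\omega_{0,2}=\omega_{0,2}+\frac12D$, which is anti-invariant under $\sigma$ in each variable, and $\hat\omega_{g,n}=\omega_{g,n}$ otherwise. Define
\[
w(p_1,\dots,p_n)=\sum_g\hbar^{2g-2+n}\frac{\hat\omega_{g,n}(p_1,\dots,p_n)}{dx_{p_1}\cdots dx_{p_n}},
\]
and define $w^\circ$ in the same way from $\omega_{g,n}$. The \emph{stress tensor} is
\begin{equation}\label{T}
T(p;J)=\sum_{I\sqcup I'=J}w(p,I)w(p,I')+w^\circ(p,p,J)+\sQ\,\partial_pw(p,J)=\sum_g\hbar^{2g-2+n}T_g(p;J).
\end{equation}
For stable $(g,n+1)$, the coefficient $T_g$ corresponds to $2\omega_{0,1}\omega_{g,n+1}+\Rec_{g,n+1}$, plus $\frac12D(p,p_1)D(p,p_2)$ in the case of $\omega_{0,3}$. We omit $J$ when it is empty; thus $T_0(p)=Q_0(x_p)$.

Call a meromorphic function $f$ \emph{admissible} if it is $\sigma$-invariant and $f\,dx/y$ is regular on $\cR$. If $Q_0$ has order $2k+1$ at a branch point $x_r$, the condition there is $f=O((x-x_r)^k)$. Assumption \eqref{A} says that $k\leq0$.

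\begin{thm}\label{thm:RTR}
Under \eqref{A}, the recursion defines symmetric meromorphic multidifferentials on any $\Sigma$, with the following properties.
\begin{enumerate}
\item Stable $\omega_{g,n}$ have no residues and no $\cA_i$-periods. Their poles lie at $p_j\in\cR^*\cup\sigma\cP_+^0$ and at $p_j=\sigma p_l$.
\item Apart from $Q_0$, every $T_g(p;J)$ is admissible in $p$.
\item For stable $\omega_{g,n+1}$ with $n\geq1$,
\[
(2-2g-n)\,\omega_{g,n}(J)=\sum_{a\in\cR^*\cup\sigma(J\cup\cP_+^0)}\Res_{p=a}\phi(p)\,\omega_{g,n+1}(p,J).
\]
\end{enumerate}
If \eqref{A} fails, then $\omega_{0,3}$ is not symmetric.
\end{thm}

By (2), $T_g(p;J)$ is a rational function of $x_p$, and we also write $T_g(x;J)$. The proofs of all theorems are in Appendix \ref{sec:proof}.

\section{Variation}\label{sec:Var}

A \emph{family} is a holomorphic family of curves in which the zeroes and poles of $Q_0dx^2$ keep their multiplicities, and $\mu_p,\kappa_i$ are constant. A \emph{variation} $\delta$ is a derivative along the family at fixed $x$ in every variable, as in \cite{EO07,O23b}. Put
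\[
t_i=\frac1{2\pi i}\oint_{\cA_i}\omega_{0,1},\qquad t_s=\Res_s\omega_{0,1}\quad(s\in\cP_+^\infty).
\]
Let $\gamma_s$ be a path from $\sigma s$ to $s$ which does not cross the $\sA_i$. To $\delta$ we attach
\[
\Gamma^\circ=\sum_i\delta t_i\oint_{\cB_i}+\sum_{s}\delta t_s\int_{\gamma_s},
\]
and a holomorphic vector field $v(x)\partial_x$ near $S'=S\cup x(\cP_+)$ such that
\begin{equation}\label{v}
v(x_s)=\delta x_s\ \text{ for }x_s\in S',\qquad \delta\omega_{0,1}+d(vy)\ \text{ has at most simple poles above }S.
\end{equation}
Near $x_s\in S$ one can take $v=-y^{-1}\int\big(\delta\omega_{0,1}-\delta t_s\,dx/(x-x_s)\big)$, with $t_s=0$ and the odd primitive at a branch point. Near the other points of $S'$ one can take $v$ constant.

Our first formula allows the poles to move.

\begin{thm}\label{thm:Ward}
For any variation, any $J\neq\emptyset$ and any $g>1$,
\begin{align}
\delta w(J)&=\sum_{x_s\in S'}\Res_{x=x_s}v(x)T(x;J)dx+\hbar^{-1}\Gamma^\circ\big(w(\cdot,J)dx\big),\label{Ward}\\
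\delta F_g&=\sum_{x_s\in S'}\Res_{x=x_s}v(x)T_g(x)dx+\Gamma^\circ\omega_{g,1}.\label{WardF}
\end{align}
\end{thm}

A \emph{generalised cycle} \cite[Definition 3.3]{O23b} is a linear combination of the functionals $\oint_{\cB_i}$, $\int_{\gamma_s}$ and $\xi\mapsto\sum_{a\in x^{-1}(x_s)}\Res_a\Lambda\xi$. In the last one, $\omega_{0,1}$ has poles above $x_s$, and $\Lambda$ is an anti-invariant germ with poles of smaller order there.

\begin{thm}\label{thm:var}
Suppose that $S$ is fixed in the family. Then $\delta\omega_{0,1}=\Gamma\omega_{0,2}$ for a generalised cycle $\Gamma$. For all $g$ and $n\geq1$, and also for $\omega_{g,0}=F_g$ with $g>1$,
\begin{equation}\label{var}
\delta\omega_{g,n}(J)=\Gamma\omega_{g,n+1}(\cdot,J)+\sum_{p\in\cP_+^0}2\rho_p\,\delta x_p\,\frac{\hat\omega_{g-\frac12,n+1}(p,J)}{dx_p},
\end{equation}
where $\hat\omega_{-\frac12,n+1}=0$.
\end{thm}

The \emph{refined deformation condition} of \cite{O23b} is the identity $\delta\omega_{\frac12,1}=\Gamma\omega_{\frac12,2}$. The differentials $\hat\omega_{0,2}(p,\cdot)$ for $p\in\cP_+^0$ have distinct poles, so \eqref{var} gives the following.

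\begin{cor}\label{cor:def}
The refined deformation condition holds if and only if $\sQ(\mu_p-m_p)\delta x_p=0$ for all $p\in\cP_+^0$. In that case $\delta\omega_{g,n}=\Gamma\omega_{g,n+1}$ and $\delta F_g=\Gamma\omega_{g,1}$, on any $\Sigma$.
\end{cor}

\section{Quantisation and examples}

\subsection{The quantisation condition}

Let $Q_{2g}$ and $\Ftop_g$ be the coefficients of $\sQ^{2g}$ in $T_g$ and $F_g$. The top-degree part of \eqref{T} is a Riccati equation, so the $\sQ$-top quantum curve of \cite{O23a} is $\epsilon_1^2\partial_x^2-\sum_k\epsilon_1^kQ_k(x)$. The \emph{$\sQ$-top quantisation condition} asks that all $Q_kdx^2$ have poles only in $S$. The \emph{refined quantisation condition} asks the same of all $T_gdx^2$.

The \emph{complete family} through a curve consists of all nearby $Q_0$ with the same poles and the same multiplicities of zeroes. Its coordinates are the zeroes and an overall constant.

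\begin{thm}\label{thm:coin}
Consider a complete family with $\sQ\neq0$.
\begin{enumerate}
\item The refined deformation condition holds in every direction if and only if $\mu_p=m_p$ for all $p\in\cP_+^0$.
\item Either quantisation condition holds throughout the family if and only if one of the following is true:
\begin{itemize}
\item $\mu_p=m_p$ for all $p\in\cP_+^0$;
\item up to a M\"obius transformation, $Q_0=b\,(x-e)^{2m}x^{-m-2}$ with $m\geq1$ odd, and $\mu_p=m+2$ at the zero.
\end{itemize}
\end{enumerate}
\end{thm}

The first exception, $m=1$ and $\mu_p=3$, is the degenerate Mathieu curve, which belongs to Painlev\'e III of type $D_8$.

\subsection{The refined quantum curve}\label{sec:QC}

Assume that $Q_0dx^2$ has at most double zeroes and that $\mu_p=1$ on $\cP_+^0$. Let $\cM$ be the space of nearby curves with the same multiplicities and the same $t_i,t_s$; the poles may move. For $x_0\in\bC\setminus S$, let $\cD(x_0)$ be the unique vector field on $\cM$ such that
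\[
\cD(x_0)\,\omega_{0,1}+d\Big(\frac{y}{x_0-x}\Big)\quad\text{is regular above }S .
\]
Here $\infty\in S$ is allowed. Existence is checked in Section \ref{app:QC}.

Write $\sQ=\alpha^{-1}-\alpha$, $\epsilon_1=\hbar/\alpha$ and $\epsilon_2=-\hbar\alpha$. For generic $p\in\Sigma$, let $w^p$ be the output of the recursion after adding $p$ to $\cP_+^0$ and $\frac\alpha2\eta^p$ to $\theta$. Then
\[
W(q)=w^p(q)-\frac{\alpha}{2(x_q-x_p)}
\]
is regular at $q=p$. A \emph{wave function} is a series $\psi$ with $\partial_p\log\psi=\alpha W(p)$. Lemma \ref{lem:int} relates this to the usual definition by iterated integrals.

\begin{thm}\label{thm:QC}
For $g>1$ we have $T_g(x)=\cD(x)F_g$, and hence $Q_{2g}(x)=\cD(x)\Ftop_g$. Locally on $\cM$ and in $p$, there is a wave function satisfying, with $x=x_p$,
\begin{equation}\label{QC}
\Big(\epsilon_1^2\frac{\partial^2}{\partial x^2}+\epsilon_1\epsilon_2\,\cD(x)-\sum_{g\geq0}\hbar^{2g}T_g(x)\Big)\psi=0 .
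\end{equation}
\end{thm}

\subsection{The Painlev\'e I curve}

Let $Q_0=4x^3+2tx+u$. Determine $u(t)$ either by fixing the $\cA$-period of a smooth curve, or by requiring a double zero, with $\mu=1$. The polar part of $\omega_{0,1}$ at infinity is $(2x^{3/2}+\frac t2x^{-1/2})dx$, and that of $-d(y/(x_0-x))$ is $x^{-1/2}dx$. Therefore $\cD(x_0)=2\partial_t$.

For $g>0$ the function $T_g$ is entire and admissible at infinity, so it is constant. Define $2\partial_tF_0=u$ and $2\partial_tF_g=T_g$ for $g=\frac12,1$. Then \eqref{QC} reads
\[
\Big(\epsilon_1^2\frac{\partial^2}{\partial x^2}+2\epsilon_1\epsilon_2\frac{\partial}{\partial t}-4x^3-2tx-2\sum_{g\geq0}\hbar^{2g}\frac{\partial F_g}{\partial t}\Big)\psi=0 .
\]
At $\epsilon_2=0$ this operator is the one in \cite[Theorem 4.7]{O23b} for the degenerate curve, and it is the one expected there for the smooth curve. At $\epsilon_1=-\epsilon_2$ it is the operator of \cite{Iwa19}.

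\subsection{The Heun curve}\label{sec:Heun}

For $b=(b_0,b_\sq,b_1,b_\infty)$ put
\[
V[b]=\frac{b_0}{x^2}+\frac{b_\sq}{(x-\sq)^2}+\frac{b_1}{(x-1)^2}+\frac{b_\infty-b_0-b_\sq-b_1}{x(x-1)},\qquad \varphi=\frac{\sq-1}{x(x-\sq)(x-1)} .
\]
Take $Q_0=V[t_0^2,t_\sq^2,t_1^2,t_\infty^2]+u\varphi$ with $\sq$ small, and let $\cA$ be a lift of a circle $|\sq|\ll|x|\ll1$. The condition $\oint_\cA ydx=2\pi i\sa$ determines $u=\sa^2-t_0^2-t_\sq^2+O(\sq)$ as a holomorphic function of $\sq$. We take $\sa$ and the $t_s$ generic, so that the four zeroes are simple, and we set $\theta=0$. By \eqref{WardF}, $\partial_\sq F_g=\Res_{x=\sq}T_gdx$ for $g>1$. We use this as the definition of $F_g$ for $g\leq1$.

Let $\cF(\sq)=1+O(\sq)$ be the four-point Virasoro block with central charge $1-6\sQ^2$, external weights $\Delta_s=t_s^2/\hbar^2-\sQ^2/4$ and internal weight $\Delta=\sa^2/\hbar^2-\sQ^2/4$.

\begin{thm}\label{thm:block}
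Each $\sq\partial_\sq F_g$ is holomorphic at $\sq=0$, and in $\bC((\hbar))[[\sq]]$ we have
\[
\sum_{g\geq0}\hbar^{2g-2}\,\sq\partial_\sq F_g=\Delta-\Delta_0-\Delta_\sq+\sq\partial_\sq\log\cF(\sq).
\]
\end{thm}

The instanton partition function of $U(2)$ gauge theory with four flavours equals $\cF$ times an explicit power of $1-\sq$ \cite{AGT10,AFLT11}. Taking the top degree in $\sQ$ shows that $\sum_g\epsilon_1^{2g}\Ftop_g$ is the limit at $\epsilon_2=0$ of $-\epsilon_1\epsilon_2\log(\sq^{\Delta-\Delta_0-\Delta_\sq}\cF)$, up to terms independent of $\sq$. In this sense the Nekrasov--Shatashvili conjecture of \cite{O23b} holds for the Heun curve.

\appendix
\section{Proofs}\label{sec:proof}

Poles, residues and periods of $w$, and of $T(p;J)$ in the variables $J$, refer to the corresponding differentials. A subscript $[\chi]$ denotes the coefficient of $\hbar^\chi$. Points of $J$ are generic, and contours avoid the fixed poles.

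We first construct a solution of the conditions in Theorem \ref{thm:RTR}(2). We call it $\omega_{g,n}$, and verify \eqref{RTR} in Section \ref{app:dil}.

\subsection{Useful lemmas}

Call a differential \emph{normalised} (relative to $J$) if it is holomorphic outside $\cR\cup\sigma(\cP_+\cup J)$ and has zero $\sA_i$-periods. Then
\begin{equation}\label{U}
\text{a normalised anti-invariant differential which is regular on $\cR$ vanishes.}
\end{equation}
Indeed, a pole at $\sigma a$ would force a pole at $a$, so the differential is holomorphic.

For a collection $h=\{h(J)\}_{J\neq\emptyset}$ of series in $\hbar$, the linearisation of \eqref{T} is
\[
L[h](p;J)=2\sum_{I\sqcup I'=J}w(p,I)h(p,I')+h(p,p,J)+\sQ\,\partial_ph(p,J).
\]

\begin{lem}\label{lem:uni}
Suppose that $h=O(\hbar^{-1})$, that each $h(p,J)$ is normalised in $p$, and that each $L[h](p;J)$ is admissible in $p$. Then $h=0$.
\end{lem}
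\begin{proof}
If $\chi$ is the lowest order occurring in $h$, then $L[h]_{[\chi-1]}=2yh_{[\chi]}$. Apply \eqref{U}.
\end{proof}

Put $G(p,q;J)=L[T(p;\cdot)](q;J)$. The next lemma uses only that the $w^\circ$ involved are symmetric and regular on the diagonals.

\begin{lem}\label{lem:OPE}
The polar part of $T(p;q,J)$ at $p=q$ is
\begin{equation}\label{Tj}
\partial_q\frac{w(q,J)}{x_p-x_q}-\frac{\sQ\,\delta_{J,\emptyset}}{(x_p-x_q)^3}.
\end{equation}
Moreover, $G$ is symmetric in $p,q$, and the following is regular at $p=q$:
\begin{equation}\label{TT}
G^\circ=G-\frac{T(p;J)+T(q;J)}{(x_p-x_q)^2}-\frac{(1-6\sQ^2)\,\delta_{J,\emptyset}}{2(x_p-x_q)^4}.
\end{equation}
\end{lem}
\begin{proof}
Put $z=x_p-x_q$. All singularities come from $w(p,q)=\frac1{2z^2}+w^\circ(p,q)$, which gives \eqref{Tj}. For $J=\emptyset$,
\begin{align*}
G={}&4w(p)w(q)w(p,q)+2w(q)w(p,p,q)+2w(p)w(p,q,q)+2w(p,q)^2+w(p,p,q,q)\\
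&+\sQ\big(2w(q)\partial_pw(p,q)+2w(p)\partial_qw(p,q)+\partial_pw(p,q,q)+\partial_qw(p,p,q)\big)+\sQ^2\partial_p\partial_qw(p,q).
\end{align*}
This is symmetric. Up to regular terms it equals
\[
\frac1{z^2}\Big(2w(p)w(q)+2w^\circ(p,q)+2\sQ\frac{w(p)-w(q)}{z}\Big)+\frac{1-6\sQ^2}{2z^4}.
\]
The bracket is symmetric and equals $2T$ on the diagonal, so it is $T(p)+T(q)+O(z^2)$. For general $J$, distribute $J$ over the factors of each product.
\end{proof}

\begin{lem}\label{lem:Fub}
Let $\xi(p,q)$ be a meromorphic bidifferential with poles only at fixed points and along $q=\sigma p$. Suppose that it has no residue along $q=\sigma p$ in either variable. Then there is a constant $C[\xi]$ such that
\[
\int_{p\in\gamma}\int_{q\in\gamma'}\xi-\int_{q\in\gamma'}\int_{p\in\gamma}\xi=\pm2\pi i\,C[\xi]\,(\gamma\cdot\sigma\gamma')
\]
whenever $\gamma$ and $\sigma\gamma'$ meet transversally and away from their end points. It depends linearly on finitely many Laurent coefficients of $\xi$ near any generic point of $q=\sigma p$.
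\end{lem}
\begin{proof}
Locally $\xi=d_p\beta$ with $\beta$ meromorphic, and $\Res_{q=\sigma p}\beta$ is independent of $p$. Hence
\[
\xi=C\,d_pd_q\log\big(z(p)-z(\sigma q)\big)+d_pd_qf
\]
with $f$ meromorphic. The number $C$ is locally constant along $q=\sigma p$, and so it is constant. Cut the paths into short arcs. The term $d_pd_qf$ gives the same sum over four corners in either order. The logarithm gives $\pm2\pi iC$ at each crossing, according to its orientation.
\end{proof}

\subsection{Solving the loop equations}\label{app:exist}

We construct the stable $\omega_{g,n}$ by induction on $\chi=2g-2+n$, with the following properties.
\begin{itemize}
\item They are symmetric, with poles only at $p_j\in\cR\cup\sigma\cP_+$ and $p_j=\sigma p_l$.
\item They have zero $\sA_i$-periods, and no residues if $n\geq2$.
\item $T_{[\chi-1]}(p;J)$ is admissible.
\end{itemize}
To start, the non-zero $T_{[-1]}$ are $2y\theta/dx$ and $2y\,w_{[0]}(p,q)$, and these are admissible.

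At level $\chi\geq1$, write $T_{[\chi-1]}(p;J)=2y(p)\big(w_{[\chi]}(p,J)+\lambda(p;J)\big)$, where $\lambda$ is known by induction. As a candidate for $w_{[\chi]}$ take the differential
\begin{equation}\label{solve}
X(p_0;J)=-\lambda(p_0;J)+\sum_{a\in J\cup\cP_+}\Res_{p=a}\eta^p(p_0)\lambda(p;J)+\sum_iu_i(p_0)\oint_{\sA_i}\lambda(\cdot\,;J).
\end{equation}
It is normalised, and $X+\lambda$ is anti-invariant and regular on $\cR$. By \eqref{U} these properties characterise it.

The first two terms of \eqref{solve} form a single integral of $\eta^p(p_0)\lambda(p;J)$ around $J_0\cup\cP_+$. Hence $X$ is jointly holomorphic away from the allowed poles, and it is meromorphic, as long as $J$ avoids the $\sA_i$ and $\sigma\sA_i$. It is symmetric in $J$. If $J=\emptyset$ we are done. Otherwise write the variables as $(p;q,J)$ and suppress $J$. We must show that $X(p;q)=X(q;p)$.

The level-$\chi$ unknown enters $G_{[\chi-2]}$ only through $4y(p)y(q)w_{[\chi]}(p,q)$. Substitute $X(p;q)$ for it, and call the result $G$. Lemma \ref{lem:OPE} then gives two expressions for $G$. The expression $L[T(p;\cdot)](q)$ shows that $G$ is admissible in $p$. The expression $L[T(q;\cdot)](p)$ shows that
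\[
G=2y(p)E(p,q)+(\text{admissible in }q),\qquad E(p,q)=2y(q)\big(X(p;q)+\lambda(q;p)\big).
\]
As a differential in $p$, $E$ has zero $\sA_i$-periods, and its poles lie in $\cR\cup\sigma(\cP_+\cup J)\cup\{q,\sigma q\}$.

\emph{Step 1: $E$ is invariant in $q$.} We have
\[
2y(p)\big(E(p,q)-E(p,\sigma q)\big)=G^\circ(p,q)-G^\circ(p,\sigma q).
\]
The right side is admissible in $p$. Each $G^\circ(p,q)$ is invariant in $p$ and regular at $p=q$, so it is also regular at $p=\sigma q$. Thus \eqref{U} applies, and $E(p,q)=E(p,\sigma q)$. Equivalently,
\[
X(p;q)+X(p;\sigma q)=-\lambda(q;p)-\lambda(\sigma q;p).
\]
The right side has no residues in $p$, and $X(p;\sigma q)$ is regular at $p=\sigma q$. Hence $X(p;q)$ has no residue at $p=\sigma q$, and likewise none at $\sigma J$. So $X$ is unchanged when $\sA_i$ is moved across these points. It is therefore a meromorphic multidifferential on the whole product of copies of $\Sigma$.

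\emph{Step 2: $E$ is admissible in $q$.} Let $Q_0$ have order $2k+1$ at a branch point $x_r$. For $j<k$, let $E_j(p)$ and $G_j^\circ(p)$ be the coefficients of $(x_q-x_r)^j$. Since $k\leq0$, the terms subtracted in \eqref{TT} are admissible in both variables. Hence $2yE_j=G^\circ_j$.

As a function of $(x_p,x_q)$, $G^\circ$ has poles only where one of the two variables is constant. Therefore its coefficient $G_j^\circ$ is admissible in $p$, at $r$ as well as at the other points of $\cR$. Now \eqref{U} gives $E_j=0$.

\emph{Step 3: periods in $q$.} Consider \eqref{solve} near $q=\sigma p$. The term $\lambda$ has no residue in $q$, by induction. The residue at $a=q$ is $d_q$ of a meromorphic function, because the pole of $\lambda(p';q)$ at $p'=q$ comes from $D(p',q)=d_q\big(dx_{p'}/(x_{p'}-x_q)\big)$. The remaining terms are regular. So $X$ has no residue at $q=\sigma p$.

Let $\gamma$ be $\sA_j$ or a small circle around a point of $\cR\cup\sigma(\cP_+\cup J)$, and put $\xi(p)=\oint_{q\in\gamma}X(p;q)$. Since $\gamma$ can be moved across $\sigma p$, this is a meromorphic differential with poles only in $\cR\cup\sigma(\cP_+\cup J)$. By induction $\oint_{q\in\gamma}\lambda(p;q)=0$, so $\xi$ is anti-invariant and regular on $\cR$. Its $\sA_i$-periods vanish by Lemma \ref{lem:Fub}, because $\sigma$ acts as $-1$ on homology and so $\sA_i\cdot\sigma\gamma=0$. Hence $\xi=0$.

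\emph{Step 4.} As a differential in $q$, $X(p;q)$ is now normalised relative to $\{p\}\cup J$. Also $X(p;q)+\lambda(q;p)$ is anti-invariant and regular on $\cR$. These properties characterise $X(q;p)$, so $X$ is symmetric. This completes the induction.

\subsubsection*{Regularity at the poles of $\omega_{0,1}$}
Let $s\in\cP_+^\infty$. We have $X+\sigma^*X=-\lambda-\sigma^*\lambda$. Inductively $2\omega_{0,1}\lambda$ has at most simple poles at $s$ and $\sigma s$, so $\lambda$ is regular there and $X$ is regular at $\sigma s$. The only exception is $\omega_{1,1}$, where $2\omega_{0,1}\lambda$ has double poles. These matter only if $m_s=-1$. Their coefficients are $\rho(\rho-\sQ)$ with $\rho=\rho_s$ and $\rho=\sQ-\rho_s$. They are equal, so the simple poles of $\lambda+\sigma^*\lambda$ cancel.

Now let $r\in\cR\setminus\cR^*$, with local coordinate $z=\sqrt{x-x_r}$. Put $z_j=\varepsilon\zeta_j$ for a non-empty set $K$ of the variables, and keep the others generic. We claim that, as a multidifferential in the $\zeta_j$,
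\begin{equation}\label{eps}
\omega_{g,n}=O(\varepsilon)\quad\text{for stable }(g,n),
\end{equation}
locally uniformly away from $\zeta_j=0$ and $\zeta_j=-\zeta_l$.

By symmetry we may take $p_0\in K$ in \eqref{solve}. The objects $\omega_{0,2}$, $\hat\omega_{0,2}$, $\omega_{\frac12,1}$ and $\eta^p(p_0)$ are $O(1)$, while $1/\omega_{0,1}=O(\varepsilon)$ near $r$. So, by induction, the first term and the residues at points of $K$ are $O(\varepsilon)$. Every other term is built from $O(1)$ quantities and a differential in $p_0$ which is regular at $r$, and so it is also $O(\varepsilon)$. This proves \eqref{eps}. For $|K|=1$ it says that $\omega_{g,n}$ is regular at $r$.

\subsection{Proof of Theorems \ref{thm:Ward} and \ref{thm:var}: for $n\geq1$}\label{app:var}

Write the right side of \eqref{Ward} as $h^v+\hbar^{-1}h^\Gamma$. We check the hypotheses of Lemma \ref{lem:uni} for $\delta w-h^v-\hbar^{-1}h^\Gamma$. Poles can only occur on $\cR\cup\cP_+\cup\sigma(\cP_+\cup J)$. So we need admissibility, regularity on $\cP_+$, and the vanishing of the periods.

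\subsubsection*{Admissibility}
We have $L[\delta w]=\delta T$ and $L[h^v]=\sum\Res vG\,dx$. Also $L[h^\Gamma](p;J)=\Gamma^\circ T(p;\cdot,J)$, which is admissible. The first two are invariant. They are admissible at the branch points outside $S$, where admissible means holomorphic in $x$.

Let $x_s\in S$ be a branch point, and let $x_q$ be close to it. The residue at $x_s$ is an integral over a fixed circle minus the residue at $x_q$. The circle integral is admissible in $q$. By \eqref{TT}, it follows that $L[h^v]+v\partial T+2(\partial v)T$ is admissible at $x_s$.

On the other hand, $\delta f+v\partial f+2(\partial v)f$ is admissible at $x_s$ whenever $f$ is, because $v(x_s)=\delta x_s$. For $f=Q_0$ this expression is $2y(\delta y+\partial(vy))$, which is admissible at $x_s$ by \eqref{v}. Hence $L[\delta w-h^v]$ is admissible.

\subsubsection*{Regularity on $\cP_+$}
The same splitting of the residue, with \eqref{Tj}, shows that $h^v(q,J)+\partial_q(vw(q,J))$ is regular at each $s\in\cP_+$. By \eqref{v} and the constancy of $\rho_s$, so is $\delta w(q,J)+\partial_q(vw(q,J))$, apart from the term $\hbar^{-1}\delta t_s/(x_q-x_s)$ when $J=\emptyset$ and $s\in\cP_+^\infty$.

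In $h^\Gamma$ the contours can be moved, so a pole on $\cP_+$ can only come from an end point. Let $h(J)=\int_{\gamma_s}w(\cdot,J)dx$. Then $h_{[0]}(p)dx_p=\eta^s(p)$, which accounts for the term just mentioned. We must show that the higher coefficients of $h$ are regular at $s$.

Put $z=x-x_s$ and $m=-m_s$. Since $T(x;q,J)=O(z^{-m})$, \eqref{Tj} shows that
\begin{equation}\label{hol}
z^m\Big(T(x;q,J)+\frac{\sQ\,\delta_{J,\emptyset}}{(x-x_q)^3}\Big)-\partial_q\frac{z_q^m\,w(q,J)}{x-x_q}
\end{equation}
is holomorphic for $x$ near $x_s$ and $q\in\gamma_s$, including the end points. Integrating in $q$ gives
\[
L[h]=z^{-m-1}\big[z_q^m\,w(q,J)\big]_{\sigma s}^{s}+O(z^{-m}).
\]
At non-negative orders in $\hbar$ the bracket vanishes, except at order zero when $m=1$ and $J=\emptyset$. There it equals $2\rho_s-\sQ$, which is exactly the coefficient of the double pole of $2w_{[0]}h_{[0]}+\sQ\,\partial h_{[0]}$. Solving for the top term of $L[h]$, we find inductively that $2yh_{[\chi]}=O(z^{-m})$ for $\chi\geq1$, as required.

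\subsubsection*{Periods}
The only non-zero $\sA_i$-period of $\delta w$ is $2\pi i\hbar^{-1}\delta t_i$, for one variable. The periods of $h^v$ vanish. So do those of the integrals over $\gamma_s$, by Lemma \ref{lem:Fub}: the cycle $\gamma_s+\sigma\gamma_s$ is invariant and hence null-homologous, so $\sigma\gamma_s\cdot\sA_i=0$. For the integrals over $\cB_j$ we need the constants of that lemma.

For $J\neq\emptyset$ let $C(J)=C[w(\cdot,\cdot,J)]$. It is normalised in each variable. The difference between $T(p;q,q',J)$ and $L[w(\cdot,q,q')](p;J)$ is regular along $q'=\sigma q$. Hence $L[C](p;J)=C[T(p;\cdot,\cdot,J)]$, which is admissible. Lemma \ref{lem:uni} gives $C(J)=0$.

For $J=\emptyset$, Lemma \ref{lem:Fub} gives
\[
\oint_{\sA_i}\oint_{\cB_j}w(p,q)\,dx_qdx_p=2\pi iN\delta_{ij},\qquad N=1\pm\sum_{g>0}\hbar^{2g}C[\omega_{g,2}] .
\]
Lemma \ref{lem:uni} therefore proves \eqref{Ward} with $\oint_{\cB_j}$ replaced by $N^{-1}\oint_{\cB_j}$.

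Apply this to the scaling $y\mapsto e^ty$, whose variation we call $\delta_*$. By homogeneity $\delta_*w=-\hbar\partial_\hbar w$. For two variables, the constant $C$ of the right side of \eqref{Ward} vanishes, because $C(J)=0$ for $J\ne\emptyset$. Thus $2g\,C[\omega_{g,2}]=0$. So $N=1$, and \eqref{Ward} is proved.

\subsubsection*{Fixed poles}
If $S$ is fixed, then $v$ vanishes on $S$, and we take $v=0$ near the simple poles of $Q_0dx^2$. Let $n\geq1$ or $g>1$. At a pole of $\omega_{0,1}$, the quadratic differential on $\Sigma$ given by $T_g(p;J)$ is $2\omega_{0,1}\hat\omega_{g,n+1}$ up to at most a simple pole. At ramified poles this uses \eqref{eps}. Hence, with $\Lambda=vy$,
\begin{equation}\label{cyc}
\Res_{x=x_s}vT_g(x;J)dx=\sum_{a\in x^{-1}(x_s)}\Res_a\Lambda\,\hat\omega_{g,n+1}(\cdot,J).
\end{equation}
At $p\in\cP_+^0$, $T_g$ has at most a simple pole, with residue $2\rho_p\,\hat\omega_{g-\frac12,n+1}(p,J)/dx_p$.

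Let $\Gamma$ be the sum of $\Gamma^\circ$ and the functionals \eqref{cyc}. Generalised cycles annihilate $D$, so \eqref{Ward} becomes \eqref{var}. In the same way \eqref{WardF} will give \eqref{var} for $F_g$. Finally, $\Gamma\omega_{0,2}$ determines $\Gamma$ up to regular terms in $\Lambda$, and these act trivially in \eqref{var}.

\subsection{End of the proof of Theorem \ref{thm:RTR}}\label{app:dil}

Let $\Gamma_*$ be the generalised cycle of $\delta_*$. Since scaling moves no points, \eqref{var} gives
\begin{equation}\label{Euler}
(2-2g-n)\,\omega_{g,n}=\Gamma_*\omega_{g,n+1}\qquad(n\geq1).
\end{equation}
The support of $\Gamma_*$ avoids $\cR^*\cup\cP_+^0\cup\sigma\cP_+^0$, and $\omega_{g,2}$ has no residues. So $\omega_{g,1}$ has no residues for $g\geq1$.

A residue-free differential $\xi$ with zero $\cA_i$-periods satisfies $\xi(q)=\sum_a\Res_{p=a}\xi(p)\int^pB(\cdot,q)$, where $a$ runs over its poles. If these avoid the support of $\Gamma_*$, then $\Gamma_*B=\omega_{0,1}$ gives
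\begin{equation}\label{proj}
\Gamma_*\xi=\sum_a\Res_a\phi\,\xi .
\end{equation}
With \eqref{Euler}, this is the dilaton equation.

We now verify \eqref{RTR}. For stable $\omega=\omega_{g,n+1}$, write $\Rec/2\omega_{0,1}=R-\omega$. Then $R$ is anti-invariant and regular on $\cR$. For $\omega_{0,3}$ this uses that $D(p,p_1)D(p,p_2)$ is admissible. Since $\eta^p(p_0)R(p)$ is invariant in $p$, the contributions of $R$ to \eqref{RTR} cancel in pairs.

In the contribution of $-\omega$, the residues at $p_0$ and $\sigma p_0$ give $\frac12(\omega+\sigma^*\omega)$. The remaining residues give the differential with zero $\sA_i$-periods and the same polar parts as $\frac12(\omega-\sigma^*\omega)$. As $\omega$ has no residues, this is $\frac12(\omega-\sigma^*\omega)$ itself. The sum is $\omega$.

Finally, suppose that $\omega_{0,1}$ has a zero of order $2k+2\geq4$ at $r\in\cR$. The expression
\[
\Rec_{0,3}=2\hat\omega_{0,2}(p,p_1)\hat\omega_{0,2}(p,p_2)-\tfrac12D(p,p_1)D(p,p_2)
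\]
is invariant in $p$. So only $\cR$ contributes to \eqref{RTR}, and $\omega_{0,3}$ is anti-invariant in $p_0$. The first term is anti-invariant in $p_1$. The second is invariant in $p_1$, and its contribution has a pole of order $2k$ at $p_0=r$. Thus $\omega_{0,3}$ is not anti-invariant in $p_1$, and so it is not symmetric. \qed

\subsection{Proof of Theorems \ref{thm:Ward} and \ref{thm:var}: for $F_g$}\label{app:F}

Put $H(v)=\sum_{S'}\Res vT\,dx$. Take commuting variations $\delta,\delta'$, with data $(v,\Gamma^\circ)$ and $(v',\Gamma^{\circ\prime})$ depending holomorphically on the parameters. Applying $L$ to \eqref{Ward} gives $\delta T=\sum\Res vG\,dx+\hbar^{-1}\Gamma^\circ T(x;\cdot)$.

In $\delta H(v')-\delta'H(v)$, the two double integrals of $vv'G$ differ by the residue on the diagonal, which is computed by \eqref{TT}. The fourth-order pole does not contribute, since $v,v'$ are holomorphic. We obtain
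\begin{equation}\label{cocycle}
\delta H(v')-\delta'H(v)=H(\tilde v)+\hbar^{-1}\sum_{S'}\Res\big(v'\,\Gamma^\circ T(x;\cdot)-v\,\Gamma^{\circ\prime}T(x;\cdot)\big)dx,
\end{equation}
where $\tilde v=\delta v'-\delta'v+v\partial v'-v'\partial v$.

Let $\mathcal L_v$ be the Lie derivative. Then $\mathcal L_{\tilde v}=[\delta+\mathcal L_v,\delta'+\mathcal L_{v'}]$. The operator $\delta+\mathcal L_v$ preserves regular differentials and the ideal of $x_s$. Modulo regular differentials, it sends $\omega_{0,1}$ to $\delta t_s\,dx/(x-x_s)$ and annihilates $dx/(x-x_s)$. Hence
\begin{equation}\label{stab}
\tilde v\ \text{vanishes on }S',\qquad d(\tilde vy)\ \text{is regular above }S .
\end{equation}
For $g>1$, the differential $T_gdx/y$ is regular above $S$, and $T_g$ has at most simple poles on $S'\setminus S$. So any vector field satisfying \eqref{stab} pairs to zero with $T_g$. In particular the right side $\Theta(\delta)$ of \eqref{WardF} does not depend on the choice of $v$.

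We claim that $\delta\Theta(\delta')=\delta'\Theta(\delta)$. By \eqref{Ward},
\[
\delta(\Gamma^{\circ\prime}\omega_{g,1})=(\delta\Gamma^{\circ\prime})\omega_{g,1}+\Gamma^{\circ\prime}\Gamma^\circ\omega_{g,2}+\Gamma^{\circ\prime}\sum\Res vT_g(x;\cdot)dx+\sum_s\delta't_s\,v(x_s)\Big[\frac{\omega_{g,1}}{dx}\Big]^s_{\sigma s}.
\]
Here $\delta\Gamma^{\circ\prime}$ differentiates the coefficients only, and the last sum comes from the moving end points. The first term is symmetric in $\delta,\delta'$. So is the second, by Lemma \ref{lem:Fub}, since $C[\omega_{g,2}]=0$.

By \eqref{Tj}, $T_g(x;q)$ is $\partial_q\big((\omega_{g,1}/dx)(q)/(x-x_q)\big)$ plus a function with no pole at $x=x_q$. The residue in $x$ and the integral in $q$ commute on the latter function. On the former, they differ by the end point term. So the last two terms add up to $\sum\Res v\,\Gamma^{\circ\prime}T_g(x;\cdot)dx$. After antisymmetrisation they cancel the last term of \eqref{cocycle}, which proves the claim.

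Now add the scaling direction to the family and take $\delta'=\delta_*$. By \eqref{cyc} and \eqref{proj}, $\Theta(\delta_*)=(2-2g)F_g$. By homogeneity, $\delta_*\Theta(\delta)=(2-2g)\Theta(\delta)$. Hence $\delta F_g=\Theta(\delta)$. \qed

\subsection{Proof of Theorem \ref{thm:coin}}

Part (1) follows from Corollary \ref{cor:def}, since each zero can be moved on its own.

For (2), poles of $T_gdx^2$ outside $S$ can only lie in $x(\cP_+^0)$. If $\rho_p=0$, every term of \eqref{T} is regular at $p$. Suppose instead that a quantisation condition holds and that $\rho_p\neq0$ for some $p\in\cP_+^0$. Write
\[
\frac{\omega_{\frac12,1}}{\sQ\,dx}=\frac{\varrho}{x-x_p}+c(p)+O(x-x_p).
\]
The polar parts of $Q_2$ and of $T_1/\sQ^2$ at $x_p$ both equal
\[
\frac{\varrho(\varrho-1)}{(x-x_p)^2}+\frac{2\varrho\,c(p)}{x-x_p}.
\]
So $\mu_p=m_p+2$ and $c(p)=0$ throughout the family.

Move only $x_p$. Then $\Sigma$ and $y_1=y/(x-x_p)^{m_p}$ stay fixed. Up to a holomorphic differential,
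\[
c(p)dx_p=-\frac{dy_1}{2y_1}(p)+\sum_{p'\neq p}\frac{\mu_{p'}}2\eta^{p'}(p)+\frac{\mu_p}2\Big(\eta^p(q)-\frac{dx_q}{x_q-x_p}\Big)\Big|_{q=p}.
\]
This continues meromorphically to the universal cover of $\Sigma$, so all its residues must vanish.

For $p'\in\cP_+\setminus\{p\}$, the residues at $p'$ and $\sigma p'$ add up to $-m_{p'}\neq0$. Hence $\cP_+=\{p\}$. Near $r\in\cR$, with $z=\sqrt{x-x_r}$, we have $\eta^p=2z_pdz/(z^2-z_p^2)$ up to regular terms. So the residue at $r$ is $-\frac12(\mathrm{ord}_{x_r}Q_0+\mu_p)$. Thus $Q_0$ has order $-(m_p+2)$ at each branch point, and $m_p$ is odd. Since $Q_0dx^2$ has degree $-4$, we get $2m_p-(m_p+2)|\cR|=-4$, that is, $|\cR|=2$. This is the exceptional curve.

Conversely, in the coordinate $\tilde x=(x-e)/(x+e)$ the exceptional curve has $Q_0dx^2=b'\tilde x^{2m}(1-\tilde x^2)^{-m-2}d\tilde x^2$. As $m$ is odd, the lift of $\tilde x\mapsto-\tilde x$ that fixes $p$ preserves $\omega_{0,1}$, $\omega_{0,2}$ and $\omega_{\frac12,1}$. So every $T_g$ is even in $\tilde x$. The only possible double pole at $\tilde x=0$ occurs in $T_1$, and it is absent because $\varrho=1$. Simple poles are excluded by parity. \qed

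\subsection{Proof of Theorem \ref{thm:QC}}\label{app:QC}

First keep the poles fixed and vary the zeroes and the overall constant. Then $\delta\omega_{0,1}/\omega_{0,1}=\frac12\delta\log Q_0$ runs through all rational functions with at most simple poles at the zeroes of $Q_0dx^2$. Since these zeroes are at most double, $\delta\omega_{0,1}$ runs through all anti-invariant differentials whose poles are bounded by those of $\omega_{0,1}$. So the $t_i$ and the polar parts are local coordinates.

Given $v$ near $S$, first move the poles with velocities $v(x_s)$, and then correct the polar parts and periods. This gives a unique vector field on $\cM$ satisfying \eqref{v}. For $v_{x_0}=1/(x_0-x)$ it is $\cD(x_0)$.

The poles of $T\,dx^2$ lie in $S$, so the residue theorem gives $T(x_0)=\sum_S\Res v_{x_0}T\,dx$. By \eqref{WardF}, $T_g(x_0)=\cD(x_0)F_g$ for $g>1$.

Let $T^p$ be the stress tensor of $w^p$. On the space of pairs (curve in $\cM$, point $p$), define a one-form by
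\[
\Psi(\delta)=\sum_S\Res v\,(T^p-T)dx+\delta x_p\Res_{x=x_p}T^pdx .
\]
The differential $(T^p-T)dx/y$ is regular above $S$. Hence vector fields satisfying \eqref{stab} pair to zero with $T^p-T$, and $\Psi$ is well defined. Apply \eqref{cocycle} to both curves, with $\Gamma^\circ=\Gamma^{\circ\prime}=0$ and $v,v'$ constant near $x_p$. It shows that $\Psi$ is closed. Choose $\log\psi$ with $d\log\psi=\Psi$.

With $z=x-x_p$, and with $W'$ the derivative of $W$ in its argument,
\[
T^p=\frac{\alpha^2-2\sQ\alpha}{4z^2}+\frac{\alpha W(p)}{z}+T^p_{\rm reg}+O(z),\qquad T^p_{\rm reg}=W(p)^2+(\alpha+\sQ)W'(p)+w^{p,\circ}(p,p).
\]
So $\partial_p\log\psi=\alpha W(p)$. Formula \eqref{Ward} for the motion of $p$ gives $\partial_pw^p(q)=\alpha\,w^p(p,q)$, and therefore $\partial_pW(q)=\alpha\,w^{p,\circ}(p,q)$. Since $\alpha+\sQ=\alpha^{-1}$,
\[
\frac{\partial_p^2\psi}{\psi}=\alpha^2W(p)^2+\alpha W'(p)+\alpha^2w^{p,\circ}(p,p)=\alpha^2\,T^p_{\rm reg}.
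\]
By the residue theorem,
\[
T^p_{\rm reg}=\sum_S\Res v_{x_p}T^pdx=T(x_p)+\cD(x_p)\log\psi .
\]
Multiplying by $\epsilon_1^2=\hbar^2/\alpha^2$ gives \eqref{QC}. \qed

The next lemma shows that $\psi$ is the usual exponential of iterated integrals from a pole $s$. If $s$ is unramified, it is the wave function above for the curve with $\theta$ replaced by $\theta-\frac\alpha2\eta^s$.

\begin{lem}\label{lem:int}
Let $s\in\cP_+\cup\cR$ be a pole of $\omega_{0,1}$, and put $\eta^s=0$ if $s\in\cR$. Let $\gamma$ be a path from $s$ to $p$ with $\int_\gamma\hat\omega_{0,2}=\frac12(\eta^p-\eta^s)$. Let $w^\alpha$ be the output of the recursion for $\theta+\frac\alpha2(\eta^p-\eta^s)$. Then
\[
w^\alpha(J)=\sum_{l\geq0}\frac{\alpha^l}{l!}\int_\gamma\cdots\int_\gamma w(q_1,\dots,q_l,J)\,dx_{q_1}\cdots dx_{q_l}.
\]
\end{lem}
\begin{proof}
Treat $\alpha$ as independent of $\sQ$, and apply Lemma \ref{lem:uni} to $\partial_\alpha w^\alpha-\int_\gamma w^\alpha dx$. It is normalised, because $\gamma$ has no end point in $\sigma\cP_+$ and the constants $C$ vanish. Admissibility is clear except at $s$ when $s\in\cR$. There use \eqref{hol} with $m=-k\geq2$, where $Q_0$ has order $2k+1$ at $x_s$. The boundary term at $s$ vanishes, so $\int_\gamma T(x;\cdot,J)=O((x-x_s)^k)$. Thus $\partial_\alpha w^\alpha=\int_\gamma w^\alpha dx$. Each order in $\hbar$ is polynomial in $\alpha$, and Taylor's formula finishes the proof.
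\end{proof}

\subsection{Proof of Theorem \ref{thm:block}}

We show that both sides solve one system of equations, and that its solution is unique.

\subsubsection*{The recursion}
For $J=\emptyset$, the quadratic differential $T\,dx^2$ has double poles at $0,\sq,1,\infty$ with coefficients $\Delta_s$. For $J\neq\emptyset$ it has at most simple poles there, and the polar parts \eqref{Tj} at the points of $J$. It has no other poles. A quadratic differential with at most simple poles at $0,\sq,1,\infty$ and no others is a multiple of $\varphi\,dx^2$. Rewriting \eqref{T} in terms of $w^\circ$, we therefore get
\begin{multline}\label{sys}
\sum_{I\sqcup I'=J}w^\circ(x,I)w^\circ(x,I')+w^\circ(x,x,J)+\sQ\,\partial_xw^\circ(x,J)\\
+\sum_j\partial_{x_j}\frac{w^\circ(x,J\setminus x_j)-\frac{\varphi(x)}{\varphi(x_j)}w^\circ(J)}{x-x_j}=\delta_{J,\emptyset}V[\Delta_0,\Delta_\sq,\Delta_1,\Delta_\infty]+U(J)\varphi(x).
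\end{multline}
Here $U(J)$ is independent of $x$, and $U(\emptyset)=\sq\Res_{x=\sq}T\,dx$.

Put $f_n=x_1\cdots x_n\,w^\circ(x_1,\dots,x_n)$, on the sheet of $\cA$. The period conditions say that
\begin{equation}\label{const}
\text{the constant term of $f_n$ in each $x_j$ is }\ \delta_{n,1}\,a_0,\qquad a_0=\sa/\hbar+\sQ/2 .
\end{equation}
Consider the ring of power series in the $x_j$ and $\sq/x_j$, graded by $\deg x_j=1$ and $\deg\sq=2$. Both $xy$ and $x^2\varphi$ are convergent units in it. The operator
\[
f(x)\longmapsto\frac{xf(x)-x_jf(x_j)}{x-x_j}
\]
preserves the ring, the degree and convergence.

Multiply \eqref{sys} by $x^2\prod_jx_j$ and solve it order by order in $\hbar$, determining $U(J)$ from \eqref{const}. This is possible because the constant term of $x^2\varphi/(xy)$ is a unit. We find that every $\hbar$-coefficient of $f_n$ and of $U(\emptyset)$ is a convergent element of this ring. In particular $\sq\partial_\sq F_g$ is holomorphic at $\sq=0$.

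\subsubsection*{The block}
Work over $\bC((\hbar))$. Let $j(x)=\sum a_nx^{-n-1}$, with $[a_n,a_m]=\frac n2\delta_{n+m,0}$ and $a_0$ as in \eqref{const}. The modes $L_n$ of ${:}j^2{:}+\sQ\,\partial j$ act on the Fock space with central charge $1-6\sQ^2$ and highest weight $\Delta$. Since $\Delta$ depends on $\hbar$, it is not a zero of the Kac determinant, and so the Fock space is the Verma module.

By definition $\cF=\langle V|V_\sq\rangle$, where the leading coefficients of both vectors are $1$ and, for $k\geq1$,
\[
L_k|V_\sq\rangle=\sq^k(L_0+k\Delta_\sq-\Delta_0)|V_\sq\rangle,\qquad\langle V|L_{-k}=\langle V|(L_0+k\Delta_1-\Delta_\infty).
\]
The level-$N$ part of $|V_\sq\rangle$ is proportional to $\sq^N$.

Let $\tilde w^\circ$ be the cumulants of the normally ordered products of $j$, for the expectation $\langle V|\cdot|V_\sq\rangle/\cF$. The corresponding $\tilde f_n$ lie in the ring above, since at order $\sq^N$ the annihilators can remove at most $N$ levels. They satisfy \eqref{const}, since $a_0$ is a scalar.

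By Wick's theorem, the expression \eqref{T} built from $\tilde w^\circ$ is the cumulant of the stress tensor with $j(x_1),\dots,j(x_n)$. The conformal Ward identity \cite{BPZ84} says that this is the expansion of a rational function of $x$ with the poles described above. Concretely, the mode $L_{k+2}-(1+\sq)L_{k+1}+\sq L_k$ acts as a scalar on $|V_\sq\rangle$ for $k\geq0$ and on $\langle V|$ for $k\leq-2$. The remaining mode, $k=-1$, gives the multiple of $\varphi$. So $\tilde w^\circ$ satisfies \eqref{sys}. The coefficient of $x^{-2}$ for $J=\emptyset$ gives
\[
\Delta_0+\Delta_\sq+\tilde U(\emptyset)=\langle L_0\rangle=\Delta+\sq\partial_\sq\log\cF .
\]

\subsubsection*{Uniqueness}
Suppose that $f\neq\tilde f$, and let $\ell$ be the lowest degree in which they differ. Let $e_n$ be the degree-$\ell$ part of $f_n-\tilde f_n$. By \eqref{const}, $e_n$ has zero constant term in each variable. Hence $\ell\geq1$, and $e_n=0$ for $n>\ell$.

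In degree $\ell$, the difference of the two systems says that $2a_0e_{n+1}(x,J)$, plus $\hbar$-independent linear operators applied to $e_n,e_{n+1},e_{n+2}$, is independent of $x$. Take the lowest power of $\hbar$ occurring in the finitely many $e_n$. Since $a_0=\sa/\hbar+O(1)$ with $\sa\neq0$, the corresponding coefficient of each $e_n$ is independent of its first variable. It is therefore zero, a contradiction. So $f=\tilde f$ and $U(\emptyset)=\tilde U(\emptyset)$. \qed

\end{document}
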